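\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf Ensemble averaged generating function for interacting bosons}\\[1mm]
{\large\bf with static and dynamic disorder and proof of its diffusive limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lattice bosons with a contact interaction are considered in a static Gaussian
potential together with a white-noise potential. A nonlinear sigma model for
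such systems was derived formally by Mieck, but was not evaluated. We determine
the diffusive scaling limit of the time contour generating function with
density sources, in the stationary state of density $\rho$. It is the Gaussian
functional of a single diffusion mode. The proof holds in every dimension, at
every density, for every strength of the interaction and of the static
disorder, and for every nonzero noise strength. It uses no saddle point and no
small coupling. The diffusion constant $D$ is given by a variational formula
and obeys explicit positive bounds. We show that $D=\rho^{-2+o(1)}$ for
interacting bosons at high density, and that $D$ is of the order of the inverse
variance of a strong static potential. The low-frequency singularity of the
many-body return probability is obtained with its exact coefficient.

\medskip
\noindent{\bf Keywords:} disordered bosons, Keldysh time contour, dephasing,
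quantum diffusion, return probability.\\
{\bf PACS 03.75.Kk, 05.60.Gg, 03.65.Yz}
\end{abstract}

\tableofcontents

\section{Generating function and averages over the disorder}

\subsection{The model with static and dynamic disorder}

Whether a disordered Bose gas transports particles can be read off from the
probability that a density fluctuation returns to its origin. This quantity
involves forward and backward propagation, and is generated by an ensemble
average on the Keldysh contour. Mieck \cite{Mieck} rewrote that average for
interacting bosons as a functional integral over $\mathrm{Sp}(4)/\mathrm U(2)$
coset matrices. The transformation is formal, and it leaves open whether the
gas diffuses and with which coefficient.

For one particle in a white-noise potential, diffusion is a classical result
\cite{OE}. Schenker \cite{Sch} and Fr\"ohlich and Schenker \cite{FS} proved it
for one particle subject to both noise and static disorder; positive density is
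left for future work in \cite{FS}. The dephased tight-binding chain of fermions
is integrable \cite{MEP}, and its hydrodynamic modes are analysed in \cite{EP}.
With interactions there is numerical evidence of diffusion \cite{Zn}, and there
are effective descriptions for strong noise or weak hopping \cite{BBJ,Pol}. The
recent field theory of Asafov and Motrunich \cite{AM} treats noisy fermions by
expanding about a saddle point manifold, to second order in the interaction.
The rigorous lower bound on diffusion in open spin chains of \cite{AD} is
positive only when the quantum jumps themselves transport charge, which a
random potential does not do. We know of no earlier proof of a diffusive limit
for interacting particles with coherent hopping in a white-noise potential, at
fixed couplings and positive density. Such a proof is given here.

Let $\Lambda=(\Z/L\Z)^d$ with $L\ge3$, and set $\hbar=1$. The Hamiltonian is
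$H+\sum_xV(x,t)n_x$, where $n_x=a_x^\dagger a_x$ and
\begin{gather}
H=-J\sum_{x\sim y}a_x^\dagger a_y+\sum_x\bigl[v_xn_x+V_0\,n_x(n_x-1)\bigr],\\
\E\,v_xv_y=w^2\delta_{xy},\qquad
\overline{V(x,t)V(y,t')}=\gamma\,\delta_{xy}\,\delta(t-t').
\end{gather}
The first sum runs over ordered pairs of neighbours. The two potentials are
independent, centred and Gaussian, and the white noise is taken in the
Stratonovich sense. We write $\E$ for the static average and a bar for the
dynamic one. We assume $J>0$, $\gamma>0$, $w\ge0$ and $V_0\in\mathbb R$. For
$w=0$ this is model II of \cite{Mieck} on a periodic lattice without trap. For
$w>0$ the potential of model I is added.

The reference state $\omega$ has density matrix proportional to $z^{N}$, with
\begin{equation}
N=\sum_xn_x,\qquad z=\frac{\rho}{1+\rho},\qquad \chi=\rho(1+\rho),\qquad\rho>0.
\end{equation}
It is stationary for every realization of the potentials. The $n_x$ are
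independent geometric variables with mean $\rho$ and variance $\chi$.

For a real trigonometric polynomial $g$ on the unit torus put
\begin{equation}
Y(g)=L^{-d/2}\sum_xg(x/L)(n_x-\rho).
\end{equation}
Fix times $0\le t_1<\dots<t_{l_0}$ and sources $g_l^\pm$. Let $U_\pm$ be the
time development operator on $[0,L^2t_{l_0}]$ with the factors
$e^{-iY(g_l^\pm)}$ inserted at the times $L^2t_l$. The generating function on
the time contour is
\begin{equation}
Z_L[g^+,g^-]=\overline{\omega\bigl(U_-^\dagger U_+\bigr)} .
\end{equation}
It still depends on the static potential $v$.

\subsection{The averaged evolution and statement of the results}

The dynamic average of the Heisenberg evolution is $e^{t\cL}$, where
\begin{equation}
\cL=A-\gamma\cN,\qquad AX=i[H,X],\qquad
\cN=\tfrac12\sum_xq_x^2,\qquad q_xX=[n_x,X].
\end{equation}
We apply it to operators that commute with $N$ and may depend on $v$. Such an
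operator is a family of finite matrices, one block for each $(v,N)$, and $\cL$
acts block by block. On these operators $\E\omega$ is a trace, so H\"older's
inequality holds for $\|X\|_p=(\E\omega|X|^p)^{1/p}$. Being an average of
unitary conjugations, $e^{t\cL}$ contracts all these norms. We also use the
scalar product and norm per unit volume,
\begin{equation}
\la X,X'\ra=L^{-d}\,\E\omega(X^\dagger X'),\qquad \|X\|=L^{-d/2}\|X\|_2 .
\end{equation}
For $k\in(2\pi/L)\Z^d\cap(-\pi,\pi]^d$ let
\begin{equation}
\hat n_k=\sum_xe^{ik\cdot x}(n_x-\rho),\qquad
\ve^2=\ve(k)^2=\sum_{\alpha=1}^d|e^{ik_\alpha}-1|^2 .
\end{equation}
The many-body version of the return probability is the autocorrelation
$\chi^{-1}\E\omega\bigl((n_0-\rho)e^{t\cL}(n_0-\rho)\bigr)$. Let $R(\lambda)$
denote any limit point, as $L\to\infty$, of its Laplace transform at
$\lambda>0$.

\begin{theorem}\label{T1}
There is a constant $D=D(d,J,\gamma,V_0,w,\rho)$ with
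\begin{equation}\label{bounds}
\frac{2J^2\gamma}{\gamma^2+2w^2+16V_0^2\rho(1+\rho)}\le D\le\frac{2J^2}{\gamma}
\end{equation}
such that, uniformly in $L$,
\begin{equation}\label{mode}
\sup_{t\ge0}\bigl\|e^{t\cL}\hat n_k-e^{-D\ve^2t}\hat n_k\bigr\|\to0
\qquad(k\to0).
\end{equation}
As $\lambda\downarrow0$, one has $R(\lambda)\sim(4D\lambda)^{-1/2}$ for $d=1$
and $R(\lambda)\sim\ln(1/\lambda)/(4\pi D)$ for $d=2$. For $d\ge3$,
$R(\lambda)$ stays bounded.
\end{theorem}

\begin{theorem}\label{T2}
Put $g_l=g_l^+-g_l^-$. In mean square with respect to the static disorder,
\begin{equation}\label{Zlim}
\lim_{L\to\infty}Z_L[g^+,g^-]
=\exp\Bigl\{-\frac\chi2\sum_{l,l'}\int g_l\,e^{D|t_l-t_{l'}|\Delta}g_{l'}\Bigr\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Keep all parameters fixed except the one indicated.

(a) If $V_0\ne0$, then for every $\delta>0$ there are $c,C>0$ with
$c\rho^{-2}\le D\le C\rho^{-2+\delta}$ for all $\rho\ge1$.

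(b) There are $c,C>0$ with $cw^{-2}\le D\le Cw^{-2}$ for all $w\ge1$.
\end{theorem}

The variational formula for $D$ is (\ref{var}) below.

Several ideas come from other settings. The doubling in section 2 is that of
thermofield theory \cite{TU}. Correctors and closed forms come from
homogenization and from Varadhan's method for nongradient lattice gases
\cite{PV,Var}. Truncation in polynomial degree goes back to \cite{LY,SVY}.
Existence and variational bounds for Green--Kubo integrals of noisy classical
chains appear in \cite{BO}. The graded sector condition of \cite{SVY} fails
here, because the noise annihilates every function of the occupation numbers
and $A$ does not. We use instead that $A$ acts on these functions as a gradient
which preserves the degree, and that every term of $A$ which changes the degree
contains a factor $q_x$ controlled by the noise.

\section{Anomalous doubling of the averaged evolution}

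\subsection{Doubled Bose operators and the static mode}

On the operators of one site use the scalar product
$(1-z)\operatorname{tr}(z^{n/2}X^\dagger z^{n/2}X')$. Its tensor product over
the sites equals $\omega(X^\dagger X')$ on operators commuting with $N$.
Polynomials in $a,a^\dagger$ are dense, since the geometric distribution has
exponential moments. Write $\mathsf L_X$, $\mathsf R_X$ for left and right
multiplication, which correspond to the two branches of the contour, and a star
for adjoints in this space. From $z^{n/2}a=z^{-1/2}az^{n/2}$ one finds
$\mathsf L_a^*=z^{-1/2}\mathsf L_{a^\dagger}$ and
$\mathsf R_a^*=z^{1/2}\mathsf R_{a^\dagger}$. As
$z^{-1/2}-z^{1/2}=\chi^{-1/2}$, the maps
\begin{equation}
b=\chi^{1/4}(\mathsf L_a-\mathsf R_a),\qquad
c=\chi^{1/4}(\mathsf R_{a^\dagger}-\mathsf L_{a^\dagger})
\end{equation}
are two independent canonical annihilation operators. Their vacuum is the
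identity operator. The inverse relations are
\begin{equation}
\begin{aligned}
\mathsf L_a&=\chi^{1/4}(z^{-1/2}b+c^*),&
\mathsf L_{a^\dagger}&=\chi^{1/4}(b^*+z^{1/2}c),\\
\mathsf R_a&=\chi^{1/4}(z^{1/2}b+c^*),&
\mathsf R_{a^\dagger}&=\chi^{1/4}(b^*+z^{-1/2}c).
\end{aligned}
\end{equation}
Expansion in Hermite polynomials represents the static potential by a third
Bose mode, $v_x=w(s_x+s_x^*)$, which is omitted if $w=0$. Substitution gives
$q_x=b_x^*b_x-c_x^*c_x$. On operators commuting with $N$ we have $\sum_xq_x=0$,
and $A=A_0+A_++A_-$ with
\begin{align}
A_0&=-iJ\sum_{x\sim y}(b_x^*b_y-c_y^*c_x)
+iV_0(1+2\rho)\sum_xq_x(b_x^*b_x+c_x^*c_x),\label{A0}\\
A_-&=i\sum_xq_x\bigl(2V_0\sqrt\chi\,b_xc_x+w\,s_x\bigr),\qquad A_+=-A_-^*.
\label{Apm}
\end{align}

Let $|\mu,\mu';\varsigma\ra$ be the orthonormal occupation basis of the modes
$b,c,s$. The sector $(m,r)$ is given by $|\mu|=|\mu'|=m$ and $|\varsigma|=r$.
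Its \emph{degree} is $\ell=m+r$. The sectors with $m=0$ consist of functions of
$v$. They are annihilated by $\cL$ and $\cL^*$ and are dropped.

The operators $A_0$ and $\cN$ preserve each sector and are bounded there
uniformly in $L$. The operators $A_\pm$ change the degree by $\pm1$. If $\psi$
has degree $\ell$ and $\psi'$ has degree $\ell+1$, then
\[
\Bigl|\sum_x\la\psi,q_xb_xc_x\psi'\ra\Bigr|
\le\Bigl(\sum_x\|c_x^*q_x\psi\|^2\Bigr)^{1/2}
\Bigl(\sum_x\|b_x\psi'\|^2\Bigr)^{1/2}
\le\sqrt2(\ell+1)\|\cN^{1/2}\psi\|\,\|\psi'\| .
\]
The term with $s_x$ is treated in the same way. Hence
\begin{equation}\label{graded}
|\la\psi,A_-\psi'\ra|\le C(\ell+1)\|\cN^{1/2}\psi\|\,\|\psi'\|,\qquad
C=\sqrt2\,(2|V_0|\sqrt\chi+w).
\end{equation}

Let $P$ project on the kernel of $\cN$ and let $Q=1-P$. We call vectors in this
kernel \emph{diagonal}; they are the functions of $n$ and $v$. Since
$\sum_xq_x=0$, we have $\cN\ge Q$. On a diagonal vector
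$f=\sum f(\mu,\varsigma)|\mu,\mu;\varsigma\ra$ only the hopping acts:
\begin{equation}\label{grad}
Af=-iJ\sum_{x\sim y}\sum_{\nu,\varsigma}\sqrt{(\nu_x+1)(\nu_y+1)}\,
\bigl[f(\nu+\one_y,\varsigma)-f(\nu+\one_x,\varsigma)\bigr]\,
|\nu+\one_x,\nu+\one_y;\varsigma\ra .
\end{equation}
Here $\one_x$ denotes one quantum at $x$. Thus $AP$ is a weighted gradient
within each sector, and $PAP=0$.

\subsection{Limits of small wave number}\label{limits}

Let $\tau_x$ translate both the operators and the static potential. A
\emph{local polynomial} $\phi$ is a finite combination of basis vectors on
$\Z^d$ with $m\ge1$. On large tori we put
$\hat\phi_k=\sum_xe^{ik\cdot x}\tau_x\phi$. A vector has \emph{momentum $k$} if
it transforms under translations like $\hat\phi_k$. The generator $\cL$
preserves the momentum.

Let $\cH$ be the Hilbert space obtained from the local polynomials with the
scalar product $\la\phi,\phi'\ra=\sum_x\E\omega(\phi^\dagger\tau_x\phi')$. The
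translation classes of basis vectors form an orthonormal basis of $\cH$. This
scalar product equals $\la\hat\phi_0,\hat\phi'_0\ra$ on every large torus.
Therefore (\ref{A0})--(\ref{grad}) and the antisymmetry of $A$ carry over to
vectors of finite degree in $\cH$.

Consider a sequence with $L\to\infty$ and $k\to0$, and vectors $\psi_L$ of
momentum $k$. We write $\psi_L\rightharpoonup\psi\in\cH$ if $\|\psi_L\|$ is
bounded and each basis coefficient converges. Equivalently,
$\|\psi_L\|$ is bounded and $\la\hat\phi_k,\psi_L\ra\to\la\phi,\psi\ra$ for all
local polynomials. Every bounded sequence has such a subsequence, and
$\|\psi\|\le\liminf\|\psi_L\|$ by Fatou's lemma. If the norms converge to
$\|\psi\|$, expanding the square gives
\begin{equation}\label{strong}
\|\psi_L-\hat\phi_k\|\to\|\psi-\phi\| .
\end{equation}

Let $\cG\subset Q\cH$ be the closure of the set of all $Af$ with $f$ a diagonal
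local polynomial. It is a direct sum over the sectors.

\begin{lemma}\label{closed}
Let $f_L$ be diagonal, of momentum $k$, in a fixed sector $(m,r)$, and
orthogonal to $\hat n_k$. If $Af_L\rightharpoonup\xi$, then $\xi\in\cG$.
\end{lemma}

\begin{proof}
In the sector $(1,0)$ the diagonal vectors of momentum $k$ are the multiples of
$\hat n_k$, so $f_L=0$. Let $m+r\ge2$. Regard $f_L$ as a function of the $m$
positions in $\mu$ and the $r$ positions in $\varsigma$, symmetric in each
group. Let $\nabla_1,\dots,\nabla_{md}$ be the forward differences in the
coordinates of the first $m$ positions.

The weights in (\ref{grad}) lie between $1$ and $m$. Hence $\nabla_if_L$
converges pointwise to some $\xi_i\in\ell^2\bigl((\Z^d)^{m+r}/\Z^d\bigr)$, and
$\nabla_i\xi_{i'}=\nabla_{i'}\xi_i$. On this space the $1+\nabla_i$ are
commuting unitary shifts with infinite orbits. Therefore
$\Gamma=\sum_i\nabla_i^*\nabla_i$ is injective. The function
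$f^\delta=(\delta+\Gamma)^{-1}\sum_i\nabla_i^*\xi_i$ is square summable and has
the required permutation symmetry. By the spectral theorem,
\[
\nabla_if^\delta=\Gamma(\delta+\Gamma)^{-1}\xi_i\to\xi_i\qquad(\delta\downarrow0).
\]
By (\ref{grad}) this means $Af^\delta\to\xi$. Since $A$ is bounded on the
sector, $Af^\delta\in\cG$.
\end{proof}

Let $\zeta_M$ multiply the component of degree $\ell$ by
$\min\{1,(2-\ell/M)_+\}$. For a general $h\in\cH$, we understand $Ah$ degree by
degree.

\begin{lemma}\label{cutoff}
If $h\in Q\cH$ and $\|\cN^{1/2}h\|<\infty$, then
$\|\cN^{-1/2}[A,\zeta_M]h\|\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Only $A_\pm$ contribute, and their ranges lie in $Q\cH$. By (\ref{graded}) and
$\cN\ge Q$, the component $h^{(\ell)}$ of degree $\ell$ satisfies
$\|\cN^{-1/2}A_\pm h^{(\ell)}\|\le C(\ell+1)\|\cN^{1/2}h^{(\ell)}\|$. The
commutator involves only $M\le\ell\le2M$, with coefficients at most $1/M$. The
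squared norm is thus at most $C'\sum_{\ell\ge M}\|\cN^{1/2}h^{(\ell)}\|^2$.
\end{proof}

\section{Elimination of the fast fields and the diffusive limit}

\subsection{The exact equation for a density mode}

The current from $0$ to the neighbour $e_\alpha$ is
\begin{equation}
j_\alpha=iJ(a_{e_\alpha}^\dagger a_0-a_0^\dagger a_{e_\alpha})
=iJ\sqrt\chi\,(b_{e_\alpha}^*c_0^*-b_0^*c_{e_\alpha}^*)1 .
\end{equation}
For $k\neq0$ the continuity equation reads
\begin{equation}
\cL\hat n_k=A\hat n_k=i\ve\,j^{(k)},\qquad
j^{(k)}=\sum_\alpha\frac{e^{ik_\alpha}-1}{i\ve}\,\hat\jmath_{\alpha,k}.
\end{equation}
Here $\cN j^{(k)}=j^{(k)}$, $\|j^{(k)}\|^2=2J^2\chi$ and $\|\hat n_k\|^2=\chi$.

For $\lambda>0$ the number $\la\hat n_k,(\lambda-\cL)^{-1}\hat n_k\ra$ has
positive real part. We can therefore define $D_{k,\lambda}\in\mathbb C$ and a
vector $u\perp\hat n_k$ of momentum $k$ by
\begin{equation}\label{res}
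(\lambda-\cL)^{-1}\hat n_k=\frac{\hat n_k+i\ve u}{\lambda+\ve^2D_{k,\lambda}} .
\end{equation}
This is equivalent to
\begin{equation}\label{cell}
(\lambda+\gamma\cN-A)u=j^{(k)}-i\ve D_{k,\lambda}\hat n_k .
\end{equation}
Vectors of finite degree lie in the domain of $\cL^*=-A-\gamma\cN$, so
(\ref{cell}) also holds degree by degree. Pair it with $\hat n_k$, and then
with $u$, using that $A$ is antisymmetric in each finite block $(v,N)$. This
gives
\begin{equation}\label{energy}
\chi D_{k,\lambda}=\la j^{(k)},u\ra,\qquad
\chi\re D_{k,\lambda}=\lambda\|u\|^2+\gamma\|\cN^{1/2}u\|^2 .
\end{equation}
It follows that $\|\cN^{1/2}u\|\le\|j^{(k)}\|/\gamma$, that
$|D_{k,\lambda}|\le2J^2/\gamma$, and that $\lambda\|u\|^2$ is bounded.

Next pair (\ref{cell}) with $j^{(k)}$. Since $PA_\pm=0$, the vector $PAj^{(k)}$
lies in the sector $(1,0)$. It is thus a multiple of $\hat n_k$ and orthogonal
to $u$. So $2J^2\chi=\la(\lambda+\gamma+A)j^{(k)},Qu\ra$. The Schwarz
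inequality and (\ref{energy}) yield
\begin{equation}\label{lower}
\re D_{k,\lambda}\ge
\frac{2J^2\gamma}{(\lambda+\gamma)^2+\|Aj^{(k)}\|^2/(2J^2\chi)} .
\end{equation}
For $\lambda\le1$ the right side is bounded away from zero, uniformly in $k$
and $L$.

\subsection{Convergence to a diffusion constant}

For $\theta\in\mathbb R^d$ put $j_\theta=\sum_\alpha\theta_\alpha j_\alpha$. We
call $h\in Q\cH$ a \emph{corrector} for $\theta$ if
\begin{equation}\label{corr}
\|\cN^{1/2}h\|<\infty,\qquad h\perp\cG,\qquad (\gamma\cN-A)h=j_\theta+\xi ,
\end{equation}
where each component of $\xi$ of fixed degree lies in $\cG$. These components
need not be square summable over the degrees.

\begin{lemma}\label{unique}
There is at most one corrector for $\theta$, and it satisfies
$\gamma\|\cN^{1/2}h\|^2=\re\la j_\theta,h\ra$.
\end{lemma}

\begin{proof}
Pair (\ref{corr}) with $\zeta_M^2h$, which is orthogonal to $\cG$. Since
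$\re\la\zeta_Mh,A\zeta_Mh\ra=0$, we get
\[
\gamma\|\cN^{1/2}\zeta_Mh\|^2+\re\la\zeta_Mh,[A,\zeta_M]h\ra=\re\la j_\theta,h\ra .
\]
The second term tends to zero by Lemma \ref{cutoff}. This proves the identity.
The difference of two correctors is a corrector for $\theta=0$, so it vanishes.
\end{proof}

Now take any sequence $(L,k,\lambda)$ with $0\ne k\to0$ and $\lambda\to0$. Then
$L\to\infty$. By (\ref{energy}) we may pass to a subsequence with
$k/|k|\to\theta$, $Qu\rightharpoonup h$ and
$\cN^{1/2}u\rightharpoonup\cN^{1/2}h$. We claim that $h$ is a corrector for
$\theta$.

For a diagonal local polynomial $\phi$, equation (\ref{cell}) gives
\[
\lambda\la\hat\phi_k,u\ra+\la A\hat\phi_k,Qu\ra
=-i\ve D_{k,\lambda}\la\hat\phi_k,\hat n_k\ra .
\]
The first term is $O(\lambda^{1/2})$ and the right side is $O(\ve)$. Hence
$h\perp\cG$, that is, $PAh=0$. The off-diagonal part of (\ref{cell}) is
\[
APu=(\lambda+\gamma\cN-QA)Qu-j^{(k)} .
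\]
In each sector the right side is bounded, and it converges weakly to the
corresponding component of $(\gamma\cN-A)h-j_\theta$. By Lemma \ref{closed}
this component lies in $\cG$. The claim follows.

The coordinate directions occur as limits $\theta$. By linearity a unique
corrector $h_\theta=\sum_\alpha\theta_\alpha h_\alpha$ therefore exists for
every $\theta$. Problem (\ref{corr}) is invariant under $X\mapsto X^\dagger$,
so $h_\theta$ is hermitian and $\la j_\alpha,h_\beta\ra$ is real. Uniqueness
and the reflections and permutations of the axes then give
\begin{equation}\label{defD}
\la j_\alpha,h_\beta\ra=\chi D\,\delta_{\alpha\beta},\qquad
\gamma\|\cN^{1/2}h_\theta\|^2=\chi D|\theta|^2 .
\end{equation}
This defines $D$. Along the subsequence, the first relation in (\ref{energy})
gives $D_{k,\lambda}\to D$. In the second relation, lower semicontinuity and
(\ref{defD}) give $\liminf\gamma\|\cN^{1/2}u\|^2\ge\chi D$. Consequently
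\begin{equation}\label{conv}
D_{k,\lambda}\to D,\qquad \lambda\|u\|^2\to0,\qquad
\gamma\|\cN^{1/2}u\|^2\to\chi D .
\end{equation}
These limits do not depend on the subsequence. They hold as
$(k,\lambda)\to(0,0)$ in any manner, uniformly in $L$.

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound in (\ref{bounds}) follows from $|D_{k,\lambda}|\le2J^2/\gamma$.
The total current commutes with the hopping, and the second term of (\ref{A0})
vanishes for $m=1$. So $Aj_1=A_+j_1$ in $\cH$, and (\ref{Apm}) gives
\[
\|Aj_1\|^2=2J^2\chi\,(2w^2+16V_0^2\chi).
\]
Letting $\lambda\to0$ and $k\to0$ along the first axis in (\ref{lower}) proves
the lower bound.

Choose $\lambda=\ve^2$ and put $X_k=\hat n_k+i\ve u$. By (\ref{res}) and
(\ref{conv}),
\begin{equation}\label{quasi}
\|X_k-\hat n_k\|\to0,\qquad
\ve^{-2}\|(\cL+D\ve^2)X_k\|=\|(1+D)X_k-(1+D_{k,\lambda})\hat n_k\|\to0 .
\end{equation}
Duhamel's formula bounds $\|e^{t\cL}X_k-e^{-D\ve^2t}X_k\|$ by
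$\|(\cL+D\ve^2)X_k\|/(D\ve^2)$ for all $t$. This proves (\ref{mode}).

By (\ref{res}), the Laplace transform of the autocorrelation is
\[
L^{-d}\lambda^{-1}+L^{-d}\sum_{k\ne0}(\lambda+\ve^2D_{k,\lambda})^{-1}.
\]
By (\ref{lower}) each summand is at most $C\ve^{-2}$ in modulus, which settles
$d\ge3$. For small $k_0$, (\ref{conv}) shows that the summands with
$|k|,\lambda\le k_0$ equal $(\lambda+D\ve^2)^{-1}$ up to an arbitrarily small
relative error. The remaining $k$ contribute a bounded amount. For $d\le2$ we
obtain $R(\lambda)\sim(2\pi)^{-d}\int dk\,(\lambda+D\ve^2)^{-1}$, which has the
stated behaviour.
\end{proof}

\subsection{The limit of the generating function}

Let $g$ be a real trigonometric polynomial. Put $g^t=e^{Dt\Delta}g$ and
$c(t)=\exp\{-\frac\chi2\int[g^2-(g^t)^2]\}$.

\begin{lemma}\label{weyl}
For every $t\ge0$,
$\ \bigl\|e^{L^2t\cL}e^{iY(g)}-c(t)\,e^{iY(g^t)}\bigr\|_2\to0$ as $L\to\infty$.
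\end{lemma}

\begin{proof}
The operator $Y_t=Y(g^t)$ is a finite combination of the $L^{-d/2}\hat n_k$,
where $k=2\pi p/L$ with fixed $p\in\Z^d$. In each pair $\pm k\ne0$ replace
$\hat n_k$ by $X_k$ and $\hat n_{-k}$ by $X_k^\dagger$. This defines a
hermitian operator $X_t$. By (\ref{quasi}), uniformly on bounded time
intervals,
\begin{equation}\label{XY}
\|X_t-Y_t\|_2\to0,\qquad \|(L^2\cL-\partial_t)X_t\|_2\to0 .
\end{equation}
Given $0<\delta<1$, choose hermitian local polynomials $\phi_\alpha$ with
$\|\cN^{1/2}(h_\alpha-\phi_\alpha)\|\le\delta$. Put
\[
B_x=iq_x\,L^{-d/2}\sum_{y,\alpha}\partial_\alpha g^t(y/L)\,\tau_y\phi_\alpha .
\]
The operator $B_x$ involves only a fixed neighbourhood of $x$, and
$\|B_x\|_4\le C_\delta L^{-d/2}$. We have $q_xX_k=i\ve q_xu$, and the norms of
$\cN^{1/2}u$ converge by (\ref{conv}). Hence (\ref{strong}) gives
\begin{equation}\label{XB}
\limsup_{L\to\infty}\sum_x\|iLq_xX_t-B_x\|_2^2\le C\delta^2,\qquad
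\sum_x\|Lq_xX_t\|_2^2\le C,
\end{equation}
with $C$ independent of $\delta$.

The maps $A$, $\partial_t$ and $iq_x$ are derivations, and
$\cL=A+\frac\gamma2\sum_x(iq_x)^2$. In each finite block we therefore have,
with $X=X_t$,
\begin{align}
(L^2\cL-\partial_t)e^{iX}
={}&i\int_0^1e^{i\vartheta X}\bigl[(L^2\cL-\partial_t)X\bigr]
e^{i(1-\vartheta)X}\,d\vartheta\notag\\
&-\gamma\sum_x\int e^{i\vartheta_1X}(iLq_xX)\,e^{i\vartheta_2X}(iLq_xX)\,
e^{i\vartheta_3X}\,d\vartheta_1d\vartheta_2 .
\end{align}
The last integral is over $\vartheta_i\ge0$ with
$\vartheta_1+\vartheta_2+\vartheta_3=1$, a set of measure $1/2$. The first line
tends to zero by (\ref{XY}). In the second line we make four replacements and
estimate the errors in $\|\cdot\|_1$ by H\"older's inequality.

\begin{enumerate}
\item Replace $iLq_xX$ by $B_x$. By (\ref{XB}) the error is at most
$C\delta+o(1)$.
\item Replace $X$ by $Y_t$ in the exponentials. Since
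$\|e^{i\vartheta X}-e^{i\vartheta Y_t}\|_2\le\|X-Y_t\|_2$, the error is at most
$C\|X-Y_t\|_2\sum_x\|B_x\|_4^2=o(1)$.
\item Move the exponentials to the left. By locality,
$\|[e^{i\vartheta Y_t},B_x]\|_2\le\|[Y_t,B_x]\|_2\le C_\delta L^{-d}$. The
error is $O(L^{-d/2})$, and we are left with
$-\frac\gamma2e^{iY_t}\sum_xB_x^2$.
\item Replace $\sum_xB_x^2$ by its mean. As $\E\omega$ is a product state, the
variance is $O(L^{-d})$. The mean is a Riemann sum, and by (\ref{defD}) it
tends to
\[
2\int\Bigl\|\cN^{1/2}\sum_\alpha\partial_\alpha g^t\,\phi_\alpha\Bigr\|^2
=\frac{2\chi D}\gamma\int|\nabla g^t|^2+O(\delta).
\]
\end{enumerate}

Since $\delta$ is arbitrary, we obtain, uniformly on bounded time intervals,
\[
\Bigl\|\Bigl(L^2\cL-\partial_t+\chi D\int|\nabla g^t|^2\Bigr)e^{iX_t}\Bigr\|_1\to0 .
\]
Now $c'(t)=-c(t)\chi D\int|\nabla g^t|^2$, so
$\|(L^2\cL-\partial_t)(c(t)e^{iX_t})\|_1\to0$. Duhamel's formula, the
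contraction property and (\ref{XY}) prove the assertion in $\|\cdot\|_1$. The
difference in the assertion has operator norm at most $2$, so it also tends to
zero in $\|\cdot\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The noise has independent increments and $\omega$ is stationary. Hence
$Z_L=\omega(W_1)$, where
\[
W_{l_0}=e^{-iY(g_{l_0})},\qquad
W_l=e^{iY(g_l^-)}\bigl[e^{L^2(t_{l+1}-t_l)\cL}W_{l+1}\bigr]e^{-iY(g_l^+)} .
\]
Put $\tilde g_{l_0}=g_{l_0}$ and
$\tilde g_l=g_l+e^{D(t_{l+1}-t_l)\Delta}\tilde g_{l+1}$. Each step of the
recursion contracts $\|\cdot\|_2$, and all $Y(g)$ commute. By Lemma \ref{weyl}
and induction, $W_l$ is a constant times $e^{-iY(\tilde g_l)}$, up to $o(1)$ in
$\|\cdot\|_2$. The central limit theorem gives
$\omega(e^{-iY(\tilde g_1)})\to\exp\{-\frac\chi2\int\tilde g_1^2\}$. Collecting
the constants, we find in mean square
\[
Z_L\to\exp\Bigl\{-\frac\chi2\sum_l\int\bigl[\tilde g_l^2-(\tilde g_l-g_l)^2\bigr]\Bigr\}.
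\]
Since $\tilde g_l-g_l=\sum_{l'>l}e^{D(t_{l'}-t_l)\Delta}g_{l'}$, this is
(\ref{Zlim}).
\end{proof}

\subsection{Time reversal and the variational formula}

Transposition in the occupation basis of the $a_x$ exchanges $b$ and $c$. It is
a unitary involution of $\cH$. It fixes diagonal vectors, commutes with $\cN$
and the degree, and anticommutes with $A$. The currents and the elements of
$\cG$ are odd under it. We claim that
\begin{equation}\label{var}
\chi D=\inf_{\phi}\Bigl\{\gamma\|\cN^{1/2}\phi\|^2
+\gamma^{-1}\|\cN^{-1/2}(j_1+A\phi)\|^2\Bigr\},
\end{equation}
where $\phi$ runs over even local polynomials. By continuity one may equally
use all even vectors of finite degree.

Pairing (\ref{corr}) with an even $\phi$ gives
$\la\gamma\cN\phi+A\phi,h_1\ra=0$. Thus
$\chi D=\la j_1+A\phi+\gamma\cN\phi,h_1\ra$, where $j_1+A\phi$ is odd and
$\cN\phi$ is even. The Schwarz inequality and (\ref{defD}) show that $\chi D$
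is at most the expression in braces.

For the converse, split $h_1=h^{\rm e}+h^{\rm o}$ into even and odd parts. The
odd part of (\ref{corr}) is $\gamma\cN h^{\rm o}=j_1+Ah^{\rm e}+\xi$. Choose a
diagonal local polynomial $f$ with $\|Af-\zeta_M\xi\|\le1/M$, and put
$\phi=\zeta_Mh^{\rm e}+f$. Then
\[
j_1+A\phi=\gamma\cN\zeta_Mh^{\rm o}+[A,\zeta_M]h^{\rm e}+(Af-\zeta_M\xi).
\]
By Lemma \ref{cutoff} the expression in braces tends to
$\gamma\|\cN^{1/2}h_1\|^2=\chi D$. This proves (\ref{var}).

Two further kinds of trial terms are admissible. The first are $\Psi(n)$, with
its mean removed, and $a_x^\dagger\Psi(n)a_y$, where $\Psi$ is a bounded
function of finitely many occupation numbers. The second are $\Psi(v)(n_0-\rho)$
and $\Psi(v)a_x^\dagger a_y$ with $\Psi\in L^4$. Indeed, by H\"older's
inequality the functional is continuous in $\Psi\in L^4$, and polynomials are
dense in $L^4$ for the geometric and Gaussian measures.

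We will use two elementary identities. If $H_{\rm loc}$ is the on-site part of
$H$, then for $x\ne y$
\begin{align}
[a_x^\dagger a_y,F(n)]&=a_x^\dagger\bigl[F(n+\one_y)-F(n+\one_x)\bigr]a_y,
\label{id1}\\
[H_{\rm loc},a_x^\dagger\Psi a_y]
&=a_x^\dagger\bigl[2V_0(n_x-n_y)+v_x-v_y\bigr]\Psi\,a_y .\label{id2}
\end{align}
The lower bounds of Theorem \ref{T3} are contained in (\ref{bounds}). It
remains to construct trial operators for the upper bounds.

\subsection{Removal of resonant bonds at high density}

By (\ref{id2}), the current can be cancelled on bonds where $|n_x-n_y|$ is
large. The other bonds form small resonant clusters, and we first remove the
current inside these. Resonant clusters of occupation numbers were used by De
Roeck and Huveneers \cite{DH} in their work on asymptotic localization.

Fix an integer $M\ge3$ and let $1\le\kappa\le\rho$. Constants may depend on $M$
but not on $\kappa$ or $\rho$. Distances are graph distances. For
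$\eta\in\mathbb R^{\Z^d}$, call a finite connected set $S$ \emph{tight} if
\[
\max_S\eta-\min_S\eta\le2^{|S|}\kappa .
\]
The union of two intersecting tight sets is tight. Indeed, unless one contains
the other, the union has more sites than either, and its oscillation is at most
the sum of theirs. Let $C_x(\eta)$ be the union of the tight sets that contain
$x$ and have at most $M$ sites. Define
\begin{equation}
f_x^0(\eta)=\frac1{2|C_x|}\sum_{y\in C_x}(y_1-x_1)(\eta_x-\eta_y),\qquad
f_x(\eta)=\mathsf E f_x^0(\eta+\kappa\beta).
\end{equation}
Here $\mathsf E$ averages over independent $\beta_y$ with a common smooth
density supported in $[-1,1]$. The function $f_x^0$ depends on the sites within
distance $M-1$ of $x$, and $|f_x^0|\le C\kappa$. Hence the derivatives of $f_x$
of order $i$ are $O(\kappa^{1-i})$. For $x\sim y$ put
\begin{equation}
G_{xy}(\eta)=y_1-x_1+\sum_{x'}\bigl[f_{x'}(\eta+\one_y)-f_{x'}(\eta+\one_x)\bigr].
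\end{equation}
This function is local and bounded, and its derivatives of order $i$ are
$O(\kappa^{-i})$. By (\ref{id1}), in $\cH$,
\begin{equation}\label{jf}
j_1+Af_0(n)=-iJ\sum_{y\sim0}a_0^\dagger G_{0y}(n)a_y .
\end{equation}

Call $\eta$ \emph{bad} if its oscillation is at most $4^{M+1}\kappa$ on some
connected set of $M+1$ sites within distance $10M$ of the origin.

\begin{lemma}\label{swap}
If $y\sim0$, $\eta_0=\eta_y$ and $\eta$ is not bad, then $G_{0y}(\eta)=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ exchange the values at $0$ and $y$, and put
$\eta'=\eta+\one_0+\kappa\beta$. Both $\eta'$ and $\sigma\eta'$ differ from
$\eta$ by at most $2\kappa$ at each site. So neither has a tight set with
$M<|S|\le2M$ within distance $10M$ of the origin. Forming the union $C_x$ one
set at a time, we see that for $|x|\le5M$ it is tight and has at most $M$
sites. For $|x|\le3M$ and $x'\in C_x$ it follows that $C_{x'}=C_x$. These sets
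are therefore disjoint blocks.

The pair $\{0,y\}$ is tight for both configurations, because
$|\eta'_0-\eta'_y|\le3\kappa$. Each block thus contains both sites or neither,
and remains tight under $\sigma$. So $\eta'$ and $\sigma\eta'$ have the same
blocks. On a block $C$,
\[
\sum_{x\in C}\bigl(x_1\eta'_x+f_x^0(\eta')\bigr)
=\frac1{|C|}\Bigl(\sum_{x\in C}x_1\Bigr)\Bigl(\sum_{x\in C}\eta'_x\Bigr),
\]
which is invariant under $\sigma$. The terms with $|x|>M$ are not affected by
$\sigma$. Therefore
\[
y_1(\eta'_0-\eta'_y)+\sum_x\bigl[f_x^0(\sigma\eta')-f_x^0(\eta')\bigr]=0 .
\]
Since $\sigma\eta'$ has the law of $\eta+\one_y+\kappa\beta$, the average of
the left side is $G_{0y}(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $\eta^{xy}$ arise from $\eta$ by replacing $\eta_x$ and $\eta_y$ by their
mean. Then
\begin{gather*}
G_{xy}(\eta)=G_{xy}(\eta^{xy})+(\eta_x-\eta_y)\Psi_{xy}(\eta),\\
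\Psi_{xy}(\eta)=\frac12\int_0^1\bigl[(\partial_{\eta_x}-\partial_{\eta_y})G_{xy}\bigr]
\bigl(\eta^{xy}+t(\eta-\eta^{xy})\bigr)\,dt .
\end{gather*}
We have $\Psi_{xy}=\Psi_{yx}=O(\kappa^{-1})$, with first derivatives
$O(\kappa^{-2})$. In (\ref{var}) take the even vector
\[
\phi=f_0(n)+\phi',\qquad
\phi'=\frac J{2V_0}\sum_{y\sim0}a_0^\dagger\Psi_{0y}(n)a_y .
\]
By (\ref{id2}) and (\ref{jf}),
\begin{equation}\label{rem}
j_1+A\phi=-iJ\sum_{y\sim0}a_0^\dagger G_{0y}(n^{0y})a_y+A'\phi',
\end{equation}
where $A'$ contains only the hopping and the static potential.

All these operators have bounded range, so their norms in $\cH$ are at most
$C\|\cdot\|_2$. For $x\ne y$ one computes
\[
\|a_x^\dagger\Psi a_y\|_2^2=z\,\E\omega\bigl((n_x+1)(n_y+1)|\Psi|^2\bigr).
\]
By Lemma \ref{swap}, $G_{0y}(n^{0y})$ vanishes unless $n^{0y}$ is bad. In that
case at least $M-1$ occupation numbers near the origin, at sites other than $0$
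and $y$, lie within $C\kappa$ of each other. They are independent of $n_0,n_y$
and take each value with probability at most $1/\rho$. The first term of
(\ref{rem}) thus has squared norm at most $C\rho^2(\kappa/\rho)^{M-2}$.

The norms of $\cN^{1/2}\phi=\phi'$ and of the static part of $A'\phi'$ are
$O(\rho/\kappa)$. For the hopping part use
\[
[a_x^\dagger a_{x'},a_0^\dagger\Psi a_y]
=a_0^\dagger[a_x^\dagger a_{x'},\Psi]a_y
+\delta_{x'0}\,a_x^\dagger\Psi a_y-\delta_{xy}\,a_0^\dagger\Psi a_{x'} .
\]
By (\ref{id1}) the first term has norm $O(\rho^2/\kappa^2)$. The other two have
norm $O(\rho/\kappa)$. Since $\cN\ge Q$, $\chi\ge\rho^2$ and $\kappa\le\rho$,
formula (\ref{var}) gives
\begin{equation}
D\le C\bigl[(\kappa/\rho)^{M-2}+\rho^2\kappa^{-4}\bigr].
\end{equation}
We may assume $\delta<1$. Choose $\kappa=\rho^{1-\delta/4}$ and
$M\ge2+8/\delta$.
\end{proof}

\subsection{The case of strong static disorder}

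\begin{proof}[Proof of Theorem \ref{T3}(b)]
Call a bond resonant if $|v_x-v_y|\le w/(4d)$. Conditioning on one site after
another shows that a given self-avoiding path of $i$ bonds is resonant with
probability at most $(4d)^{-i}$. Let $\Xi_x(v)$ be the smallest first
coordinate in the resonant cluster of $x$. Then $|\Xi_x-x_1|\ge i$ has
probability at most $2^{-i}$.

On resonant bonds $\Xi_x=\Xi_y$, and we put $\Psi_{xy}=0$. On the other bonds
put $\Psi_{xy}=(\Xi_y-\Xi_x)/(v_x-v_y)$. Then $\Psi_{xy}=\Psi_{yx}$ has $L^4$
norm $O(1/w)$. Take
\[
\phi=\Xi_0\,(n_0-\rho)+\phi',\qquad
\phi'=J\sum_{y\sim0}\Psi_{0y}\,a_0^\dagger a_y .
\]
By (\ref{id1}), $j_1+A[\Xi_0(n_0-\rho)]=-iJ\sum_{y\sim0}(\Xi_y-\Xi_0)a_0^\dagger a_y$.
By (\ref{id2}) this is cancelled by the static part of $A\phi'$. The hopping
and interaction parts of $A$ are bounded on vectors with $m=1$, uniformly in
$r$ and $w$. So $\|j_1+A\phi\|$ and $\|\cN^{1/2}\phi\|$ are $O(1/w)$, and
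(\ref{var}) gives $D\le Cw^{-2}$.
\end{proof}

\section{Summary and conclusion}

The right side of (\ref{Zlim}) is the characteristic functional of the
stationary solution of
\begin{equation}
\partial_t\varrho=D\Delta\varrho+\sqrt{2\chi D}\;\nabla\cdot\dot W ,
\end{equation}
where $\dot W$ is a vector of space-time white noises. In contour notation it
belongs to the action
$\int[\varphi(\partial_t-D\Delta)\varrho+i\chi D|\nabla\varphi|^2]$. We have
thus identified the long-wavelength density sector of the averaged theory that
the sigma model of \cite{Mieck} is meant to describe, together with its
coefficients. Any nonzero white noise makes the interacting gas diffuse,
however strong the static disorder. This carries the one-particle conclusion of
\cite{Sch,FS} over to interacting particles at positive density, for the
white-noise potential considered here.

For $V_0=0$ the density drops out of (\ref{A0}) and (\ref{Apm}), so $D$ does not
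depend on $\rho$. Any nonzero interaction changes this. At $w=0$, $D$ tends to
$2J^2/\gamma$ as $\rho\to0$ and decays like $\rho^{-2+o(1)}$ as $\rho\to\infty$.
A sigma model for the interacting gas must reproduce this dependence.

The results concern fluctuations around the stationary states $z^N$ on a
periodic lattice. They do not cover traps, condensed initial states, large
deviations of the density, or the subleading corrections studied in \cite{AM}.
Purely static disorder, $\gamma=0$, is also not covered. We leave open whether
the factor $\rho^\delta$ in Theorem \ref{T3}(a) can be removed.

\end{document}
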